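# Denoising flows on every tree: sharp bounds for least squares and a linear-time minimax estimator

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the tree-flow model of Chatterjee and Lafferty. On every tree, the worst-case risk of their least squares estimator is, up to universal constants, a sum of effective conductances plus the risk of least squares with a known budget. For the latter risk we find the best upper bound that is monotone in the tree, and the best upper bound in terms of the size and the minimax risk. We also give an estimator that attains the minimax rate on every tree in $O(n)$ operations and adapts to the budget. The best previous algorithm, due to Wang, takes $O(n^2\log n)$ operations with the budget known.

## 1. Introduction

### 1.1 The model

Let $T$ be a tree with root $o$, $n\ge1$ edges and height $h$. We identify each edge with its lower endpoint. If $a$ is an ancestor of $b$, the *vertical path* $(a,b]$ is the set of edges between them. Put $p_v=\mathbf 1_{(o,v]}\in\mathbb R^n$.

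The *leak* of $x\in\mathbb R^n$ at $v\ne o$ is $\ell_v(x)=x_v-\sum_{c\text{ child of }v}x_c$, so that $x=\sum_v\ell_v(x)p_v$. The flow cone and the set of flows with budget $V>0$ are
$$\mathcal F=\{x:\ell_v(x)\ge0\text{ for all }v\},\qquad K_V=\Big\{x\in\mathcal F:\sum_v\ell_v(x)\le V\Big\}.$$

We observe $Y=\mu+\sigma Z$, with $\mu\in K_V$ and $Z\sim N(0,I_n)$. The loss is $\|\hat\mu-\mu\|^2$, not divided by $n$. We consider three worst-case risks over $K_V$:

- $R^{\rm cone}$, that of the projection $\Pi_{\mathcal F}Y$;
- $R^{\rm bud}$, that of the projection $\Pi_{K_V}Y$;
- $R^*$, the minimax risk.

The model of Chatterjee and Lafferty [CL] is the *planted* case, in which $o$ has one child (their root). Their estimator is $\Pi_{\mathcal F}Y$. Wang's model [W] is ours with an extra root coordinate equal to $V$.

By scaling we take $\sigma=1$ unless $\sigma$ is displayed. All constants, including those in $\lesssim$ and $\asymp$, are universal.

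### 1.2 Previous results

For planted trees, [CL] bound $R^{\rm cone}$ by constant multiples of
$$h^2\log(en/h)+Vh\sqrt{\log(en/h)}\qquad\text{and}\qquad h\log^3(en)+V\sqrt h\log^{3/2}(en).$$
On one family of spiders they determine $R^{\rm cone}$ up to logarithmic factors, and show that it can exceed $R^*$ by a power of $n$.

The state of the art is [W], which proves the following.

1. There is a formula for $R^*$, up to constants, on every tree.
2. Given $V$ and $\sigma$, this rate is attained in $O(n^2\log n)$ operations.
3. Without $V$, risk $O(R^*+\sigma^2)$ is attained in polynomial time, and the additive term is unavoidable. One can also dispense with $\sigma$ if $Vw_T\le c\sigma n$. Here $w_T$ is a tree parameter, of order $\log n$ on binary trees.
4. The largest possible ratio $R^{\rm bud}/R^*$ has order $(\log n)^{2/5}$, and is attained on brooms.

These results do not address the estimator of [CL]. The fourth gives one bound for all trees of a given size and all budgets.

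### 1.3 New results

A *piece* $P$ is a nonempty connected set of edges. It has a top vertex $o_P$ and a height $h(P)$. Let $S_v=\langle Z,p_v\rangle$. The *width* of $P$ is the deterministic number
$$w(P)=\mathbb E\big(\max_PS-\min_PS\big),$$
where the extrema run over all vertices of $P$, including $o_P$. A single edge has width $t_0=\sqrt{2/\pi}$. Put $t_j=2^jt_0$.

For a function $f$ on the vertices, let $(\nabla f)_v=f_v-f_{{\rm parent}(v)}$ and $\mathcal E(f)=\|\nabla f\|^2$. Define
$$\mathcal C(t)=\max_{\mathcal P}\ \min_{\phi:\,\phi_o=0}\Big\{\mathcal E(\phi)+t^{-2}\sum_{P\in\mathcal P}(1-\phi_{o_P})^2\Big\},\qquad D(T)=\sum_{j\ge0}t_j^2\,\mathcal C(t_j).\tag{1}$$
The maximum is over families of edge-disjoint pieces of width at least $t$. The minimum is the effective conductance from $o$ to a sink joined to each $o_P$ by a resistance $t^2$.

**Theorem 1 (the estimator of [CL]).** For every tree, $\mu\in K_V$ and $z\in\mathbb R^n$,
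$$\|\Pi_{\mathcal F}(\mu+z)-\Pi_{K_V}(\mu+z)\|\le\|\Pi_{\mathcal F}z\|.\tag{2}$$
Moreover $\mathbb E\|\Pi_{\mathcal F}Z\|^2\asymp D(T)$, and
$$R^{\rm cone}\asymp D(T)+R^{\rm bud}.$$

Next, with $\mathcal P$ ranging over partitions of the edges into pieces, put
$$\Phi=\min_{\mathcal P}\Big\{|\mathcal P|-1+V\max_{P\in\mathcal P}w(P)\Big\},\qquad\Psi(T,V)=\min\{V^2h,\ n,\ \Phi\}.$$

**Theorem 2 (known budget).** For every $T$ and $V$,
$$\max_{T'}R^{\rm bud}(T',V)\asymp\Psi(T,V),$$
where $T'$ ranges over the subtrees of $T$ containing $o$.

Thus $\Psi$ is, up to constants, the smallest upper bound on $R^{\rm bud}$ that is monotone in the tree.

**Theorem 3 (the price of least squares).** For $1\le k\le n$, put $L=\log(en/k)$ and
$$G(n,k)=\min\big\{k^3,\ \sqrt{kL}+k\log(eL)\big\}.$$
If $T$ has at most $n$ edges and $R^*\le k$, then $R^{\rm bud}\lesssim G(n,k)$. Conversely, for every such $n$ and $k$, some tree with at most $n$ edges and some budget satisfy $R^*\lesssim k$ and $R^{\rm bud}\gtrsim G(n,k)$.

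Wang's ratio $(\log n)^{2/5}$ is the maximum of $G(n,k)/k$, reached at $k\asymp(\log n)^{1/5}$. The balance between a height bound and a width bound at that point is his. Theorem 3 determines the whole curve. In particular, **once $R^*\ge\log n$ the ratio is $O(\log\log n)$, and this order is attained.**

Theorems 1 and 3 give, on every tree,
$$D(T)+R^*\ \lesssim\ R^{\rm cone}\ \lesssim\ D(T)+R^*\log\log(16n)+\sqrt{R^*\log(en)}.$$
This determines $R^{\rm cone}$ within a factor $\log\log n$ whenever the left side is at least $\log n$.

**Theorem 4 (linear time).** There is a deterministic estimator $\tilde\mu$, computed from $(T,Y,\sigma)$ in $O(n)$ arithmetic operations and comparisons, such that for all $T,V,\sigma$,
$$\sup_{\mu\in K_V}\mathbb E\|\tilde\mu-\mu\|^2\lesssim R^*+\sigma^2 .$$
If $\mu$ has $s\ge1$ nonzero leaks, its risk is also $O(\sigma^2s\log(en/s))$. A version using only $(T,Y)$ has the same running time and guarantees, on every tree, whenever $V\le\sigma n$. If $V$ and $\sigma$ are both known, the additive $\sigma^2$ can be removed.

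Finally, we sharpen the bounds of [CL] in their own settings.

**Corollary 5.**

(a) On every planted tree, $R^{\rm cone}\lesssim h\log(en/h)+V\sqrt{h\log(en/h)}$.

(b) The maximum of $R^{\rm cone}$ over planted trees with $n$ edges has order $\sqrt n+\min\{n,(V^2n)^{1/3}\}$.

(c) On the planted spider with $m$ legs of length $l$,
$$R^{\rm cone}\asymp R^*+(m\wedge l)\log\frac{e(m\vee l)}{m\wedge l}.$$

For fixed $V$ and $\alpha$, with $m\asymp n^\alpha$ and $l\asymp n^{1-\alpha}$, this closes the logarithmic gaps in [CL]:

| $\alpha$ | $[0,\frac13)$ | $[\frac13,\frac12)$ | $\frac12$ | $(\frac12,1]$ |
|---|---|---|---|---|
| order of $R^{\rm cone}$ | $n^{1/3}$ | $n^\alpha\log n$ | $n^{1/2}$ | $n^{1-\alpha}\log n$ |

We do not obtain a constant-factor formula for $R^{\rm bud}$ on each individual tree. The remark in Section 4 shows that no monotone formula exists.

## 2. Tools

We use standard forms of Gaussian concentration and isoperimetry, Dudley's bound, and the inequalities of Fano and Le Cam.

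An *exit* of a piece $P$ is a non-top vertex of $P$ with a child edge outside $P$. In a partition into $m$ pieces, each exit is the top of another piece, and different pieces have different exits. So there are at most $m$ exits in total.

Width is monotone under inclusion, and subadditive for pieces sharing a vertex.

**Lemma 6 (greedy partition).** Let $\omega\ge0$ be subadditive for pieces sharing a vertex, with $\omega(\emptyset)=0$ and $\omega\le\lambda$ on single edges. Then the edges split into *greedy pieces* with $\lambda\le\omega\le2\lambda$ and a remainder with $\omega<\lambda$. The remainder is a subtree containing $o$, possibly without edges.

*Proof.* While the current tree has $\omega\ge\lambda$, take a deepest vertex $v$ whose descendant edges have $\omega\ge\lambda$. Each branch at $v$ has $\omega<2\lambda$. If some branch has $\omega\ge\lambda$, remove it. Otherwise remove a minimal union of branches with $\omega\ge\lambda$. ∎

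Unless stated otherwise, we use this with $\omega=w$ and $\lambda\ge t_0$.

Let $N_r(P)$ be the largest number of edge-disjoint vertical paths of length $r$ in $P$, and let $N_r=N_r(T)$. The tops of a largest family, together with $o_P$, form a $2r$-net of $P$ in graph distance. Also, $P$ has $1+N_1(P)$ vertices. The canonical metric of $S$ is the square root of graph distance, so Dudley's bound gives
$$w(P)\lesssim\sum_{r=1,2,4,\dots}\sqrt{r\log(1+N_r(P))}\lesssim\sqrt{h(P)\log\frac{e|P|}{h(P)}}\le\sqrt{|P|}.\tag{3}$$
The second step uses $N_r(P)\le|P|/r$, and $N_r(P)=0$ for $r>h(P)$. In the other direction, $w(P)\ge t_0\sqrt{\operatorname{diam}P}$.

**Lemma 7.** Let $X$ be a nonempty set of vertices of $P$ with $\mathbb E(\max_XS-\min_XS)\le w(P)/2$. Then $\max_PS-\max_XS\ge w(P)/8$ with probability at least $1/192$.

*Proof.* By symmetry of $S$, this nonnegative variable has mean at least $w(P)/4$. It is at most $\max_PS-\min_PS$. By the Gaussian Poincaré inequality, the latter has second moment at most $w(P)^2+\operatorname{diam}P\le3w(P)^2$. Apply the Paley–Zygmund inequality. ∎

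The next lemma is a tree analogue of taut-string energy bounds for Brownian motion [LS].

**Lemma 8.** If $T$ is partitioned into $m$ pieces of width at most $\lambda$, there is a random function $f$ with
$$f_o=0,\qquad\|S-f\|_\infty\le2\lambda,\qquad\mathbb E\,\mathcal E(f)\le2m.$$

*Proof.* For $x\in\mathbb R^P$, let $\|x\|_P$ be the oscillation of the sums of $x$ over $(o_P,v]$, as $v$ ranges over the vertices of $P$. Let $U_P$ be the subspace on which these sums vanish at every exit. Let $\xi_P$ be the projection of $Z|_P$ onto $U_P$.

Jensen's inequality gives $\mathbb E\|\xi_P\|_P\le w(P)\le\lambda$. So $\xi_P$ lies in $\{x\in U_P:\|x\|_P\le2\lambda\}$ with probability at least $1/2$. Let $\eta_P$ be the point of this set nearest to $\xi_P$. Gaussian isoperimetry gives $\mathbb E\|\xi_P-\eta_P\|^2\le1$. By orthogonality,
$$\mathbb E\|Z|_P-\eta_P\|^2\le1+\#\{\text{exits of }P\}.$$

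Concatenate the $\eta_P$ into $\eta\in\mathbb R^n$. By induction from the root, $\langle\eta,p_v\rangle=0$ at every top. Hence $|\langle\eta,p_v\rangle|\le2\lambda$ everywhere. Take $f_v=\langle Z-\eta,p_v\rangle$. ∎

Call a real number $k\ge1$ *admissible* if
$$N_r\le k\exp\Big(\frac{k^2}{V^2r}\Big)\qquad\text{for all integers }r\ge k/V^2.\tag{4}$$
Admissibility passes to larger $k$ and to subtrees, and $n$ is admissible. The next lemma is a form of Wang's minimax lower bound. We include a short proof.

**Lemma 9.** Some $k\lesssim1+R^*$ is admissible.

*Proof.* Suppose there are $q$ edge-disjoint pieces of height at most $4r$, each containing $B\ge2$ vertices at mutual distance at least $r$. Then
$$R^*\gtrsim\min\{q\log B,\ V^2r/q\}.\tag{5}$$
To see this, choose one of the $B$ vertices in each piece, uniformly and independently. Leak mass $\beta$ there, where $\beta^2=\min\{c\log B/r,\ V^2/q^2\}$ and $c$ is small. The coordinates in a piece depend only on the choice made in that piece. Its $B$ hypotheses have squared distances in $[\beta^2r,8\beta^2r]$. Fano's inequality (Le Cam's if $B=2$) gives Bayes risk $\gtrsim\beta^2r$ in each piece, which proves (5).

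Let $k=\lceil A(1+R^*)\rceil$ for a large constant $A$. For an integer $r\ge k/V^2$, put $x=k^2/(V^2r)\le k$. We prove $N_r\le ke^{6x}$ by downward induction on $r$.

If $x\le1$, then $N_r<k$. Otherwise (5), with $q=k$ and $B=2$, would contradict the choice of $A$.

If $x>1$, take $B=\lceil e^x\rceil$ and $q=\lfloor k/x\rfloor$. For the same reason, there are fewer than $q$ pieces as in (5). Mark the bottom edges of $N_r$ disjoint vertical paths of length $r$. Their lower endpoints are at mutual distance at least $r$. Apply Lemma 6 with $\lambda=B$ and with $\omega$ counting marked edges. At most $N_{4r}$ greedy pieces have height at least $4r$, and there are fewer than $q\le k$ others. Hence
$$N_r\le2B(N_{4r}+k)\le8ke^{5x/2}\le ke^{6x}.$$
It follows that $3k$ is admissible. ∎

Taking $r=h$ and $r=1$ in (5) also gives
$$R^*\gtrsim\min\{1,V^2h\},\qquad\text{and}\qquad R^*\gtrsim\min\{n,V\}\ \text{ if }V\ge1.\tag{6}$$

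## 3. Proof of Theorem 1

If $f_o=0$, then $\langle\nabla f,x\rangle=\sum_{v\ne o}f_v\ell_v(x)$ and $\ell_v(\nabla f)=\sum_{u\sim v}(f_v-f_u)$.

### 3.1 Comparing the projections

We use the comparison argument for obstacle problems. For $y\in\mathbb R^n$, put $g^y_v=\langle\Pi_{\mathcal F}y-y,p_v\rangle$. The optimality conditions are
$$g^y_v\ge0,\qquad g^y_v\,\ell_v(\Pi_{\mathcal F}y)=0.$$
Let $y=\mu+z$, $a=\Pi_{\mathcal F}z$, $\nu=\Pi_{\mathcal F}y-a$ and $u=g^y-g^z$. Then $u_o=0$ and $\nabla u=\nu-\mu$. We claim that $\nu\in K_V$.

Where $u_v>0$ we have $\ell_v(\Pi_{\mathcal F}y)=0$, and so $\ell_v(\nabla u)\le0$. Therefore
$$\mathcal E(u_+)\le\langle\nabla u_+,\nabla u\rangle\le0,$$
which gives $u\le0$.

If $\ell_v(a)=0$, then clearly $\ell_v(\nu)\ge0$. If $\ell_v(a)>0$, then $g^z_v=0$, so $u_v=0$ is a maximum of $u$. In that case $\ell_v(\nu)\ge\ell_v(\nabla u)\ge0$. Finally,
$$\sum_v\ell_v(\nu-\mu)=\sum_{c\text{ child of }o}u_c\le0.$$
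This proves the claim.

The set $a+K_V$ lies in $\mathcal F$ and contains $\Pi_{\mathcal F}y$. Hence $\Pi_{\mathcal F}y=a+\Pi_{K_V}(y-a)$, that is,
$$\Pi_{\mathcal F}y-\Pi_{K_V}y=(I-\Pi_{K_V})(y)-(I-\Pi_{K_V})(y-a).$$
Since $I-\Pi_{K_V}$ is nonexpansive, (2) follows.

Let $\delta=\mathbb E\|\Pi_{\mathcal F}Z\|^2$. Taking $\mu=0$ shows that $R^{\rm cone}\ge\delta$. With (2), this gives
$$\tfrac15(\delta+R^{\rm bud})\le R^{\rm cone}\le2(\delta+R^{\rm bud}).$$

It remains to prove $\delta\asymp D(T)$. The norm $\|\Pi_{\mathcal F}Z\|$ is the distance from $Z$ to the polar cone, so
$$\|\Pi_{\mathcal F}Z\|^2=\min\{\mathcal E(F):F_o=0,\ F\ge S\}.\tag{7}$$

For a given family $\mathcal P$, let $\phi$ attain the inner minimum in (1), and let $\kappa$ be its value. Truncation shows that $0\le\phi\le1$. Put $\theta_P=(1-\phi_{o_P})/t^2\ge0$. The first-order conditions give
$$\nabla\phi=\sum_P\theta_Pp_{o_P},\qquad\kappa=\mathcal E(\phi)+t^2\sum_P\theta_P^2=\sum_P\theta_P.\tag{8}$$
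In particular, $\phi$ is nondecreasing away from the root.

### 3.2 Upper bound on $\delta$

Fix $t=t_j\le w(T)$. The family $\{T\}$ shows that $t^2\mathcal C(t)\ge1$.

Now let $\mathcal P$ be the greedy pieces at level $t$. Those with $\phi_{o_P}<1/2$ number at most $4t^2\mathcal C(t)$. Together with the remainder they form a subtree $T'$ containing $o$, and $\phi\ge1/2$ outside $T'$.

Lemma 8 gives $f$ on $T'$ with $|S-f|\le4t$ and $\mathbb E\,\mathcal E(f)\lesssim t^2\mathcal C(t)$. When $j=0$ the pieces are single edges and the remainder is empty, so we may and do take $f=S$ on $T'$. Extend $f$ to $T$ with zero increments, and set
$$F^{(j)}=2f_++32t\phi.$$
Then $\mathbb E\,\mathcal E(F^{(j)})\lesssim t^2\mathcal C(t)$. Also $F^{(j)}\ge S$ wherever $8t\le S\le16t$, and $F^{(0)}\ge S$ wherever $S\le16t_0$. These functions cover all vertices with $S\le8w(T)$.

Lemma 8 for the one-piece partition gives one more function $2f_+$. It has expected energy $O(1)$ and dominates $S$ wherever $S\ge4w(T)$.

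The maximum of all these functions is feasible in (7). The energy of a maximum is at most the sum of the energies. Hence $\delta\lesssim D(T)$.

### 3.3 Lower bound on $\delta$

Let $F$ attain (7). Following Maz'ya's truncation method [M], put
$$g_j=\min\{(F-t_j/16)_+,\ t_j/16\}.$$
The intervals $[t_j/16,t_j/8]$ have disjoint interiors, so $\sum_j\mathcal E(g_j)\le\mathcal E(F)$.

Fix $t=t_j\le w(T)$ and a family attaining $\mathcal C(t)$. Replace each piece of height greater than $\lceil2t^2\rceil$ by a vertical path of that length from its top. The tops are unchanged, the widths are still at least $t$, and all heights are now at most $4t^2$.

Let $v_P$ maximize $S$ on $P$, and put $\nu=\sum_P\theta_Pp_{v_P}$. By (8) and edge-disjointness,
$$\|\nu\|^2\le2\mathcal E(\phi)+8t^2\sum_P\theta_P^2\le8\,\mathcal C(t).$$

The variable $S_{o_P}$ is symmetric and independent of $Z|_P$. Lemma 7 with $X=\{o_P\}$ therefore gives $\mathbb P(S_{v_P}\ge t/8)\ge1/384$. On this event $g_j(v_P)=t/16$. Hence
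$$\mathbb E\langle\nabla g_j,\nu\rangle=\sum_P\theta_P\,\mathbb E g_j(v_P)\gtrsim t\,\mathcal C(t).$$
Cauchy–Schwarz gives $\mathbb E\,\mathcal E(g_j)\gtrsim t^2\mathcal C(t)$. Summing over $j$ finishes the proof. ∎

## 4. Proof of Theorem 2

Write $\hat\mu=\Pi_{K_V}Y$ and $\Delta=\hat\mu-\mu$.

### 4.1 Upper bound

We have $\|\Delta\|^2\le2V^2h$ and $\|\Delta\|\le\|Z\|$. We also have
$$\|\Delta\|^2\le\langle Z,\Delta\rangle\le V(\max S-\min S),$$
which handles the one-piece partition.

For a partition into $m\ge2$ pieces of width at most $\lambda$, take $f$ from Lemma 8. Then
$$\|\Delta\|^2\le\langle Z,\Delta\rangle\le\langle\nabla f,\Delta\rangle+4V\lambda,$$
so $\mathbb E\|\Delta\|^2\le2m+8V\lambda$. Thus $R^{\rm bud}\le8\Psi$. Restricting partitions to $T'$ shows that $\Psi(T',V)\le\Psi(T,V)$.

### 4.2 Lower bound

Put $\lambda=\Psi/(4V)$. If $\lambda<900$, then $\Psi\lesssim\min\{V,n,V^2h\}\lesssim R^*$ by (6), and we are done. Assume $\lambda\ge900$. For a piece $P$, write $\beta_P=\lambda/h(P)$.

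**Step 1: choosing pieces.** We find edge-disjoint pieces, each of width at least $\lambda$ and with at most two exits, such that
$$V/7\le\sum_P\beta_P\le V.\tag{9}$$
Let $m$ be the number of greedy pieces at level $\lambda$. Then $\Psi\le m+2V\lambda$, so $m\ge2V\lambda$.

Suppose first that every greedy piece has $\beta_P\le V$. Each exit of a greedy piece is the top of a greedy piece, so at least half of them have at most two exits. Since $w(P)\le2\lambda$, we have $h(P)\le7\lambda^2$ and $\beta_P\ge1/(7\lambda)$. These pieces have total weight at least $V/7$, and a subfamily satisfies (9).

Otherwise some greedy piece has $h(P)<\lambda/V\le h/4$. Enlarge it one edge at a time until its height is $\lceil\lambda/V\rceil$. Then $V/2\le\beta_P\le V$. Use this piece alone, and delete all edges outside $P\cup(o,o_P]$.

**Step 2: pruning.** In each chosen piece we find a set $X$ of vertices, a centre $c_P\in X$, and an integer $s\ge h(P)/600$.

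If $h(P)<300$, then $|P|\ge w(P)\ge900$, so $P$ has at least three leaves. One of them is not an exit, and is therefore a leaf of the tree. Call it $c_P$, and take $X=\{c_P\}$ and $s=1$.

If $h(P)\ge300$, put $s=\lfloor h(P)/300\rfloor$. A longest vertical path $\gamma$ in $P$ contains four edge-disjoint subpaths of length $2s$. Each exit has one deepest ancestor on $\gamma$ (possibly itself), and two of the four subpaths have no such ancestor as an inner vertex. For these two subpaths, the side branches at the inner vertices lie entirely in $P$.

The two sets of side branches are disjoint. By subadditivity, one set can be deleted while $P$ keeps at least half its width. Delete it. Let $X$ be the inner vertices of the corresponding subpath, and let $c_P$ be its midpoint. Comparison with Brownian motion bounds the expected oscillation of $S$ on $X$ by $3\sqrt s\le t_0\sqrt{h(P)}/4$.

In both cases the pruned piece has width at least $\lambda/2$, and Lemma 7 applies to $X$. Let $T'$ be the pruned tree.

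**Step 3: the error in each piece.** On $T'$, take $\mu=\sum_P\beta_Pp_{c_P}\in K_V$. Fix a chosen piece $P$.

Suppose $\hat\mu$ has no leak in $X$. In the first case of Step 2, $\hat\mu$ vanishes at the leaf $c_P$. In the second, $\hat\mu$ is constant along the subpath, while $\mu$ jumps by $\beta_P$ at its midpoint. Either way, $\|\Delta|_P\|^2\ge\beta_P^2s/2$.

Suppose instead that $\hat\mu$ leaks at some $x\in X$. The point $\hat\mu$ maximizes $\langle Z-\Delta,\cdot\rangle$ over $K_V$. So $x$ maximizes $S_v-\langle\Delta,p_v\rangle$ over $v$. By Cauchy–Schwarz along a path in $P$,
$$\max_PS-\max_XS\le\sqrt{2h(P)}\,\|\Delta|_P\|.$$

Lemma 7 now gives
$$\mathbb E\|\Delta|_P\|^2\gtrsim\min\{\beta_P^2s,\ \lambda^2/h(P)\}\gtrsim\lambda\beta_P.$$
Summing over the pieces and using (9), we get $\mathbb E\|\Delta\|^2\gtrsim\lambda V=\Psi/4$. ∎

**Remark (the maximum over subtrees is needed).** Attach $B$ leaves to every vertex of a path of length $l$, and take $V=1$. For large $B$ we have $\Psi\asymp l$.

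Let $M_v$ be the positive part of the largest leaf noise at the path vertex $v$. Given $\mu$, count any unused budget as a leak at $o$. Form $\mu'$ by moving all mass leaking at $v$ or its leaves to the best of these vertices. Then $\|\mu'-\mu\|^2\le2$, and $\|Y-\hat\mu\|\le\|Y-\mu'\|$ gives
$$\|\Delta\|^2\le2+2\operatorname{osc}_{\rm path}S+2\operatorname{osc}_{\rm path}M.$$
The $M_v$ are identically distributed with variance at most $1$, so $R^{\rm bud}\lesssim\sqrt l$. Thus deleting edges can increase $R^{\rm bud}$ by an unbounded factor.

## 5. Proof of Theorem 4

The estimator prunes a hierarchy by penalized least squares, as in dyadic CART [D]. The hierarchy uses the rake and compress operations of [MR]. The key choice is to perform only the shorter half of the available merges in each round. A similar selective merging, driven by the data, is used for histograms in [ADHLS].

### 5.1 The hierarchy

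We maintain a contracted rooted tree, initially $T$. Each of its edges $(a,b)$ represents a *cluster*, a piece of $T$ with top $a$ whose only possible exit is $b$. The *spine* of the cluster is $(a,b]$. Two operations merge a pair of clusters and preserve this description.

- *Compress.* If $b\ne o$ has exactly one child $c$, replace $(a,b)$ and $(b,c)$ by $(a,c)$.
- *Rake.* If $c$ is a leaf with a sibling $b$, replace $(a,b)$ and $(a,c)$ by $(a,b)$.

Suppose the contracted tree has $M\ge2$ edges. Let $u$ count its non-root vertices with one child, and let $z$ count its leaves that have a sibling. There are at most $u+z$ leaves, and fewer branching vertices than leaves. So $M\le3u+2z$.

One scan finds at least $u/2$ disjoint compress pairs. Another finds at least $z/3$ disjoint rake pairs. The larger of these two families has $q\ge M/12$ pairs. **Merge the $\lceil q/2\rceil$ pairs of that family whose unions have the smallest heights.** Repeat until one cluster remains.

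This gives nested partitions $\mathcal Q_0,\mathcal Q_1,\dots$, starting from single edges. Their sizes $M_i$ satisfy
$$M_i/2\le M_{i+1}\le e^{-1/24}M_i,\qquad N_{h(Q)}\ge M_i/24\quad\text{for all }Q\in\mathcal Q_i.\tag{10}$$
The last inequality is trivial for single edges. Any other $Q$ was created in a round with $M\ge M_i$ clusters. In that round, at least $q/2\ge M/24$ edge-disjoint unions were at least as tall as $Q$.

The height of a union is computed in constant time from the heights and spine lengths of its parts. With linear-time median selection, round $i$ costs $O(M_i)$. The whole construction costs $O(n)$.

### 5.2 The estimator

A *pruning* $\pi$ is a partition of the edges into clusters of the hierarchy. The merge tree is binary, so at most $4^d$ prunings have $d$ clusters. Let $U_\pi$ be the span of the indicators of the spines in $\pi$. With $\tau=48\sigma^2$, define
$$\hat\pi\in\arg\min_\pi\big\{\|Y-\Pi_{U_\pi}Y\|^2+\tau|\pi|\big\},\qquad\tilde\mu=\Pi_{U_{\hat\pi}}Y.$$
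So $\tilde\mu$ averages $Y$ on each selected spine and is zero elsewhere. It need not be a flow.

Up to the constant $\|Y\|^2$, the criterion is a sum over the selected spines $I$ of $\tau-(\sum_{v\in I}Y_v)^2/|I|$. One bottom-up pass over the merge tree minimizes it in $O(n)$ operations.

The following model-selection argument is standard [BM]. Take $\sigma=1$, fix $\pi$, and put $\nu=\Pi_{U_\pi}\mu$. Let $\chi_{\pi'}$ be the norm of the projection of $Z$ onto $U_{\pi'}+\mathbb R\nu$. Optimality gives
$$\|\tilde\mu-\mu\|^2\le\|\nu-\mu\|^2+\tau(|\pi|-|\hat\pi|)+2\chi_{\hat\pi}\|\tilde\mu-\nu\|.$$
The last term is at most $4\chi_{\hat\pi}^2+\frac12\|\tilde\mu-\mu\|^2+\frac12\|\nu-\mu\|^2$. So for any $\tau\ge48$, even one depending on the data,
$$\|\tilde\mu-\mu\|^2\le3\operatorname{dist}^2(\mu,U_\pi)+2\tau|\pi|+2\Xi,\qquad\Xi=\max_{\pi'}\big(4\chi_{\pi'}^2-48|\pi'|\big)_+.\tag{11}$$
Since $x_+\le16e^{x/16}$ and $\mathbb Ee^{\chi_{\pi'}^2/4}\le2^{|\pi'|}$, we have $\mathbb E\,\Xi\le16\sum_{d\ge1}(8e^{-3})^d<11$.

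### 5.3 Approximation

**Lemma 10.** If $k$ is admissible and $\mu\in K_V$, some pruning satisfies $|\pi|\le55k$ and $\operatorname{dist}^2(\mu,U_\pi)\le24k$.

*Proof.* We use a heavy–light stopping rule, as do [LL] and [W]. Put $\ell(Q)=\sum_{v\in Q}\ell_v(\mu)$, summed over the edges of $Q$. If $Q$ has spine $(a,b]$, then for some $\beta$,
$$\mu|_Q=\beta\mathbf 1_{(a,b]}+\sum_{v\in Q}\ell_v(\mu)\mathbf 1_{(a,v]}.$$
So $Q$ contributes at most $\ell(Q)^2h(Q)$ to the squared distance. A single edge contributes nothing.

If $n\le27k$, use $\mathcal Q_0$. Otherwise let $i$ be the last index with $M_i>27k$, so that $M_i\le54k$. For $1\le j\le i+1$, call $\mathcal Q_{i+1-j}$ *level $j$*. By (10), a cluster $Q$ at level $j$ has $N_{h(Q)}\ge ke^{j/24}$. With $\lambda=k/V$, condition (4) then gives
$$h(Q)\le\frac{24\lambda^2}{\min\{j,k\}}.\tag{12}$$

Call $Q$ *heavy at level $j$* if $\ell(Q)>j/\lambda$. The clusters containing it at levels $1,\dots,j-1$ are then heavy too. So the heavy pairs $(Q,j)$ form a forest. Its leaves are disjoint clusters, and a leaf at level $j$ has $j$ ancestors, counting itself. The number of heavy pairs is therefore at most
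$$\sum_{\text{leaves }(Q,j)}j\le\lambda\sum_{\text{leaves}}\ell(Q)\le\lambda V=k.$$

Start at level 1. Replace each heavy cluster by its one or two parts at the next level, and stop at light clusters or at the last level. The result has at most $55k$ clusters.

A light cluster at level $j$ has $\ell(Q)\le\min\{j,k\}/\lambda$, because $V=k/\lambda$. By (12) it contributes at most $24\lambda\,\ell(Q)$. The total is at most $24k$. ∎

Lemma 10 and (11) show that, for every admissible $k$,
$$R^*\le\sup_{\mu\in K_V}\mathbb E\|\tilde\mu-\mu\|^2\lesssim k.\tag{13}$$
Lemma 9 now gives the main assertion of Theorem 4.

**Known budget.** Output $0$ when $V^2h\le1$, and $\tilde\mu$ otherwise. By (6), the risk is $O(R^*)$.

**Few leaks.** Start from the first $\mathcal Q_i$ with $M_i\le s$. By (10), $i\le1+24\log(n/s)$. Split every cluster containing a leak, down to single edges. This gives at most $s(i+1)$ clusters and no approximation error. Apply (11).

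**Unknown noise.** Let $A$ be the larger of the two depth-parity classes of non-root vertices. Let $d_v$ be the number of children of $v$. Use $\tau=48\hat\sigma^2$, where
$$\hat\sigma=\frac2{|A|}\sum_{v\in A}\frac{|\ell_v(Y)|}{\sqrt{1+d_v}}.$$

Take $\sigma=1$ by scaling. The variables $\ell_v(Y)/\sqrt{1+d_v}$, for $v\in A$, are independent Gaussians of variance one. Their means are nonnegative and sum to at most $V\le n$. Hence $\mathbb E\hat\sigma^2\lesssim1$ and $\mathbb E\hat\sigma\ge2t_0>3/2$. Concentration gives $\mathbb P(\hat\sigma<1)\le e^{-cn}$.

On $\{\hat\sigma\ge1\}$, use (11). On the complement, comparison with $\mathcal Q_0$ gives $\|Y-\tilde\mu\|^2\le48n$. By Cauchy–Schwarz, this event contributes $O(ne^{-cn/2})=O(1)$ to the risk. ∎

## 6. Proof of Theorem 3

### 6.1 Upper bound

By Lemma 9, $\min\{Ck,n\}$ is admissible. Replacing $k$ by this number increases $G$ by at most a constant factor. So assume that $k$ is admissible.

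Put $\lambda=k/V$ and $r_1=\lceil\lambda^2\rceil$. By (4), $N_{r_1}\le ek$. If $\lambda\le1$, the tree has at most $ek$ edges, and we are done. Assume $\lambda>1$. Then $h\le r_1(N_{r_1}+1)\le8k\lambda^2$, so $V^2h\le8k^3$.

Suppose that there are at least $4k$ greedy pieces at some level $\Lambda\ge1$. At least $k$ of them have height less than $\lambda^2$. Average (3) over these pieces, using $\sum_PN_r(P)\le N_r$ and the concavity of $x\mapsto\sqrt{\log(1+x)}$. This gives
$$\Lambda\lesssim\sum_{r<\lambda^2,\ r\text{ dyadic}}\sqrt{r\log(1+N_r/k)}.$$

Let $r_0=\lambda^2/\min\{k,L\}$, which is at least $k/V^2$. By (4), each term with $r\ge r_0$ is at most $\sqrt2\,\lambda$, and there are $O(\log(eL))$ such terms. The other terms sum to $O(\sqrt{r_0L})$, since $N_r\le n$. Therefore
$$\Lambda\le C\lambda\big(\log(eL)+\sqrt{L/k}\big).$$

At twice this level there must be fewer than $4k$ greedy pieces. Hence $\Phi\lesssim k\log(eL)+\sqrt{kL}$. Theorem 2 gives $R^{\rm bud}\lesssim G(n,k)$.

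### 6.2 Lower bound

By Theorem 2 and (13), it suffices to construct a tree and budget for which $\Psi\gtrsim G(n,k)$ and some number $O(k)$ is admissible. Since $\log x\le\sqrt x$,
$$G(n,k)\lesssim\min\{k^3,\sqrt{kL}\}+k\log(e\min\{k,L\}).$$
We attain each term separately. Any tree with $\lfloor k\rfloor$ edges and a large budget has $\Psi=\lfloor k\rfloor$. This handles all cases in which the term is $O(k)$.

**The first term.** This is a variant of Wang's broom. We may assume that $k<L$ and that $n$ is large. Attach to $o$ a path of length $h=\lceil\min\{k^2,\sqrt{L/k}\}\rceil$, and also $\lfloor n/2\rfloor$ leaves. Take $V=\sqrt k$.

For $r\ge2$ we have $N_r\le2k^2/r\le2ke^{4k/r}$, so $2k$ is admissible.

A partition into at most $\sqrt n$ pieces has a piece with at least $\sqrt n/3$ of the leaves. That piece has width $\gtrsim\sqrt{\log n}$. So $\Phi\gtrsim\min\{\sqrt n,\sqrt{kL}\}\gtrsim\sqrt{kL}$, and $\Psi\gtrsim\min\{k^3,\sqrt{kL}\}$.

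**The second term.** Let $J$ be the largest integer with $4^{J+1}\le\min\{k,\log(n/k)\}$. We may assume $J\ge1$. Take $V=k2^{-J}$, and build the tree in stages.

- At stage $0$, attach $q=\lceil kJ\rceil$ paths of length $2^J$ to $o$.
- At stage $i=1,\dots,J$, attach $2^{2^{J+i}}$ paths of length $2^{J-i}$ to every endpoint of the previous stage.

The number of edges in stages $0,\dots,i$ is at most
$$q\,2^{J+1}\,2^{2^{J+i+1}}\le k\exp(2^{J+i+2}).$$
In particular, the tree has at most $n$ edges.

The stages after $i$ have total height $2^{J-i}-1$. So if $2^{J-i}\le r<2^{J-i+1}$, every vertical path of length $r$ uses an edge from stages $0,\dots,i$. Hence $N_r\le k\exp(8\cdot4^J/r)$ for all $r$, and $3k$ is admissible.

In one of the $q$ branches at $o$, descend by choosing at each stage the path with the largest noise sum. Each stage $i\ge1$ gains $\gtrsim\sqrt{2^{J-i}2^{J+i}}=2^J$ in expectation. So each branch has width $\gtrsim J2^J$.

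In a partition into at most $q$ pieces, some branch contains no top other than $o$, and so lies in a single piece. Hence $\Phi\gtrsim\min\{q,VJ2^J\}\ge kJ$. Also $V^2h\ge k^22^{-J}\ge kJ$, and there are at least $q$ edges. Therefore
$$\Psi\gtrsim kJ\asymp k\log(e\min\{k,L\}).\qquad∎$$

## 7. Proof of Corollary 5

By (3), a family of edge-disjoint pieces of width at least $t$ has $O(n/t^2)$ members. In a planted tree, at most one of them has top $o$. Testing (1) with $\phi=\mathbf 1_{\{v\ne o\}}$ and with $\phi=0$ gives, for $t\ge t_0$,
$$t^2\mathcal C(t)\lesssim\min\{t^2,\ n/t^2\}.\tag{14}$$

**(a)** We have $\mathcal C(t)=0$ for $t>w(T)$, so (14) gives $D(T)\lesssim w(T)^2$. Also $\Psi\le Vw(T)$. Apply (3) and Theorems 1 and 2.

**(c)** Here $n=ml+1$. We need two more upper bounds on $\mathcal C$.

First, $t^2\mathcal C(t)\lesssim m$. To see this, take $\phi=\min\{1,\text{depth}/\lceil t^2\rceil\}$, for which $t^2\mathcal E(\phi)\le m$. At most $m+1$ pieces contain the hub. Every other piece lies in one leg and has $\gtrsim t^2$ edges, so only $O(1)$ pieces per leg have $\phi_{o_P}<1$.

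Second, by (3), a piece with edges in $j\ge1$ legs has width $O(\sqrt{l\log(ej)})$. If $j\ge2$, it contains the first edges of those legs. So for $t\ge C\sqrt l$ there are at most $me^{-ct^2/l}$ edge-disjoint pieces of width at least $t$. This number also bounds $t^2\mathcal C(t)$.

Summing these bounds and (14) over the $t_j$ gives $D(T)\lesssim(m\wedge l)\log\frac{e(m\vee l)}{m\wedge l}$.

For the converse, $q$ disjoint pieces of width at least $t$ with top at the hub give $t^2\mathcal C(t)\ge\frac12\min\{t^2,q\}$.

- If $m\le l$, use the $m$ legs at every scale $t_j$ with $4^j\le l$. The sum is $\gtrsim m\log(el/m)$.
- If $m>l$, use bundles of $\lfloor\sqrt{m/l}\rfloor$ legs. Their squared width has order $l\log(em/l)$, and their number is $\gtrsim\sqrt{ml}\gtrsim l\log(em/l)$. A single scale gives the bound.

It remains to show $R^{\rm bud}\lesssim1+R^*$. Let $k$ be admissible and put $\lambda=k/V$.

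- If $l<k/V^2$, then $V^2h\le2k$.
- If $\lambda^2\le l$, then (4) at $r=\lceil\lambda^2\rceil$ gives $n\lesssim k\lceil\lambda^2\rceil$. So either $n\lesssim k$, or there are $O(k)$ greedy pieces at level $\lambda$.
- Otherwise (4) at $r=l$ gives $m\le ke^{\lambda^2/l}$. So there are at most $k$ greedy pieces at level $C'\lambda$.

In each case $\Psi\lesssim k$. Lemma 9 and Theorems 1 and 2 prove (c).

**(b)** By (14), $D(T)\lesssim\sqrt n$. If $V\le n$, the greedy partition at level $(n/V)^{1/3}$ gives $\Psi\lesssim(V^2n)^{1/3}$. In all cases $\Psi\le n$. This proves the upper bound.

The term $\sqrt n$ is attained by a spider with $m=l\asymp\sqrt n$, padded to $n$ edges. Padding enlarges the cone, so it cannot decrease $\mathbb E\|\Pi_{\mathcal F}Z\|^2$. When $V^2n\ge1$, the other term is attained on the path, by (5) with $B=2$ and $r=\lfloor n/q\rfloor$.

For the table, fix $V$. Then $R^*\lesssim\Psi=O(\min\{n^{1/3},l\})$. For $\alpha\le1/3$, inequality (5) with $r$ of order $n^{2/3}$ shows that $R^*$ has order $n^{1/3}$. Substitute these bounds in (c). ∎
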